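\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\MCSP}[1]{\textup{\textsc{Max CSP}}(#1)}
\newcommand{\BCSP}[2]{\MCSP{#1}\textup{-}#2}
\newcommand{\PO}{\mathbf{PO}}
\newcommand{\APX}{\mathbf{APX}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eps}{\varepsilon}
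\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator*{\argmax}{argmax}

\title{The approximability of {\sc Max CSP} with fixed-value constraints\\
and few occurrences per variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deineko, Jonsson, Klasson and Krokhin classified the maximum constraint
satisfaction problems in which all fixed-value constraints $x=a$ are allowed.
Such a problem is solvable in polynomial time if its predicates are
supermodular on some chain. Otherwise it is $\APX$-complete, even when the
number of occurrences of each variable is bounded by a sufficiently large
constant. We show that six occurrences always suffice, and that five do not
unless $\mathbf P=\NP$. When all unary predicates are allowed, the optimal bound
is four. We also classify the problems with four and five occurrences, where new
tractable cases appear. For every fixed $k\ge4$, the problem with at most $k$
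occurrences per variable is either solved exactly by the basic linear programming
relaxation or $\APX$-complete. The first case holds precisely when a computable
signed graph on pairs of domain values is balanced. The proofs use no computer
search.
\end{abstract}

\section{Introduction and Related Work}

\subsection{Background}

In a maximum constraint satisfaction problem one assigns values to variables so
as to satisfy as many of the given constraints as possible. There are two
standard ways to restrict such a problem: one can limit the types of constraints,
and one can limit how often a variable may be used. {\sc Max Cut} on cubic graphs
is restricted in both ways. In this paper we study how the two restrictions
interact.

Let $D$ be a finite set with $|D|>1$. A \emph{predicate} of arity $r$ is a
function $D^r\to\{0,1\}$, and we treat its values as integers. For
$S\subseteq D$, let $u_S$ be the indicator function of $S$, and write $u_d$ for
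$u_{\{d\}}$. Let $\C_D=\{u_d\mid d\in D\}$ and
$\U_D=\{u_S\mid\emptyset\ne S\subseteq D\}$. The predicates in $\C_D$ give the
\emph{fixed-value constraints}.

\begin{definition}[{\sc Max CSP}]
Let $\F$ be a finite set of predicates on $D$. An instance of $\MCSP\F$ is a
collection of constraints $f(x_1,\ldots,x_r)$, where $f\in\F$ and the $x_i$ are
variables. The goal is to assign values from $D$ to the variables so that the
number of constraints with value $1$ is maximized. The problem $\BCSP\F k$ is the
restriction to instances in which every variable has at most $k$ occurrences.
\end{definition}

Constraints are unweighted, but they may be repeated. Every position in every
copy of a constraint counts as an occurrence, and this includes unary
constraints. This is also the convention of the following theorem, which extended
earlier classifications for small domains~\cite{CKS,JKK3}. (Supermodularity is
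defined in Section~\ref{sec:super}.)

\begin{theorem}[Deineko, Jonsson, Klasson and Krokhin~\cite{DJKK}]\label{thm:old}
If $\F$ is supermodular on some chain on $D$, then $\MCSP{\F\cup\C_D}$ belongs to
$\PO$, even with weights. Otherwise, $\BCSP{\F\cup\C_D}{k}$ is $\APX$-complete
for some $k$.
\end{theorem}

The proof of hardness in~\cite{DJKK} rests on a computer-generated case analysis,
and it does not specify $k$. This leaves the following problem.

\begin{problem}\label{prob}
Find the smallest $k$ that works for all $D$ and $\F$ in Theorem~\ref{thm:old},
and classify the problems $\BCSP{\F\cup\C_D}{k}$ for smaller values of $k$.
\end{problem}

Theorem~\ref{thm:old} has since been extended in several directions. Kolmogorov
and \v{Z}ivn\'y~\cite{KZ} classified the valued constraint languages that contain
all unary functions. Thapper and \v{Z}ivn\'y~\cite{TZ} proved that every
finite-valued language is either $\NP$-hard or solved by the basic linear
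programming relaxation; the power of this relaxation is characterized
in~\cite{KTZ}. Jonsson, Krokhin and Kuivinen~\cite{JKK} proved inapproximability
for satisfiable instances under a sufficiently large occurrence bound. Recently,
Greilhuber \emph{et al.}~\cite{GMOPRZ} refined the finite-valued classification
with lists in terms of treewidth. None of these results addresses
Problem~\ref{prob}. Their reductions use weights or repeated constraints freely,
and this is not possible once $k$ is fixed in advance. For decision problems, it
is known that a small degree bound can create tractable cases~\cite{GHN}.

\subsection{Results}

We answer the first part of Problem~\ref{prob} completely, and the second part
for all $k\ge4$. The results hold for all finite domains and all arities.

\begin{enumerate}
\item If $\F$ is not supermodular on any chain, then $\BCSP{\F\cup\C_D}{6}$ and
$\BCSP{\F\cup\U_D}{4}$ are $\APX$-complete. Unless $\mathbf P=\NP$, neither
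number can be lowered.
\item For every $k\ge4$, the problem $\BCSP{\F\cup\C_D}{k}$ is either in $\PO$ or
$\APX$-complete. It is in $\PO$ when a signed graph $\Gamma_k(\F)$ on $D^2$ is
balanced, and then the basic linear programming relaxation is exact. For fixed
$D$ and $k$, this condition can be tested in polynomial time.
\end{enumerate}

The classifications for $k=4$, $k=5$ and $k\ge6$ are pairwise different. In
particular, there are sets $\F$ for which the relaxation is exact on all
instances with five occurrences per variable, although the unrestricted problem
is $\NP$-hard. For $k=3$ the relaxation no longer accounts for all tractable
cases. We do not classify the cases $k=2$ and $k=3$.

Some of our tools have earlier sources. The graph $\Gamma_k(\F)$ is modelled on
the graph of pairs used by Kolmogorov and \v{Z}ivn\'y~\cite{KZ}, with the
difference that its edges must be realized by paths within the occurrence bound.
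The passage from a tournament to a chain at the end of Section~\ref{sec:super} is
known~\cite{CCJ,KTZ}. Moving a unary function between a variable and a
constraint, as we do in the appendix, is the usual reparametrization from soft
arc consistency~\cite{VAC}.

Section~\ref{sec:basics} lists the facts on approximability that we need.
Section~\ref{sec:red} defines $\Gamma_k(\F)$ and gives the hardness reduction,
and Section~\ref{sec:super} relates this graph to supermodularity. The main
theorem and the examples showing that it is optimal are in
Section~\ref{sec:main}. Section~\ref{sec:hcol} gives an application to {\sc List
$H$-colouring} optimization. The exactness of the relaxation is proved in
Appendix~\ref{app}.

\section{Basics of approximability}\label{sec:basics}

We use the terminology of~\cite{Ausiello}. The class $\PO$ contains the $\NP$
optimization problems that can be solved exactly in polynomial time, and $\APX$
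contains those that can be approximated within a constant factor. An
$\APX$-complete problem has no polynomial-time approximation scheme unless
$\mathbf P=\NP$. We write $\Opt(\I)$ for the optimum of an instance $\I$.

An \emph{$L$-reduction} maps each instance $\I$ to an instance $\I'$ with
$\Opt(\I')=O(\Opt(\I))$, and maps each solution of $\I'$ with additive error
$\eta$ to a solution of $\I$ with additive error $O(\eta)$. Both maps run in
polynomial time. Within $\APX$, such reductions transfer
completeness~\cite{Ausiello}. Every problem $\MCSP\F$ is in $\APX$~\cite{CCJK},
and {\sc Maximum Independent Set} on cubic graphs is $\APX$-complete~\cite{AK}.

\section{Reduction techniques}\label{sec:red}

From now on, $D$, $\F$ and an integer $k\ge4$ are fixed.

\subsection{Projections, networks and paths}

\begin{definition}[projection, section]
To \emph{project} position $i$ of a predicate $f$ along a non-empty \emph{list}
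$L\subseteq D$ is to replace $f$ by $\max_{x_i\in L}f$. Let $\hF$ be the closure
of $\F\cup\C_D\cup\{u_D\}$ under projections and permutations of positions.

If projecting all positions of $f$ other than $i$ gives $u_S$, then $S$ is a
\emph{section} of $f$ at $i$. It is a \emph{slice} if all the lists are
singletons, and it is the \emph{support} if all the lists are $D$.
\end{definition}

The set $\hF$ is finite. It may contain predicates that have arity $0$ or are
identically $0$. Every section is a union of slices and lies in the support.
Since predicates take only the values $0$ and $1$, every function
$m:D\to\mathbb Z$ satisfies
\begin{equation}\label{eq:list}
\max_{y\in D}\bigl(m(y)+f(y,\bz)\bigr)=\max m+\max_{y\in T}f(y,\bz),
\qquad\text{where } T=\argmax m .
\end{equation}

\begin{definition}[network]
A \emph{network} is an instance of $\MCSP\hF$ in which some positions of
constraints, called \emph{plugs}, hold no variable, and some variables carry
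marks, called \emph{sockets}. Each variable has at most $k$ occurrences and
sockets in total. Plugs and sockets are the \emph{terminals}. An assignment gives
a value to every variable and every plug, and a socket takes the value of its
variable.

An \emph{input} is a function $D\to\mathbb Z$. A set $S$ used as an input stands
for $u_S$. If a network $N$ has $r$ terminals, then $N(m_1,\ldots,m_r)$ is the
maximum, over all assignments, of the number of satisfied constraints plus the
sum of the inputs $m_i$ evaluated at the corresponding terminals.
\end{definition}

We \emph{join} a plug to a socket by putting the variable of the socket into the
plug. The reverse operation \emph{cuts} an occurrence. Every input at a plug is
called \emph{admissible}. An input at a socket is \emph{admissible} if it is a
constant plus a unary predicate from $\hF$. A terminal with an admissible input
can be \emph{closed}: at a plug we project as in~(\ref{eq:list}), and at a socket
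we add a unary constraint. The result is again a network, and its value differs
from the old one by an additive constant.

Suppose that the only terminal of a network is a plug. The \emph{output} of the
network is the function $\phi(y)$ that gives the largest number of satisfied
constraints when the plug has value $y$. Any two values of $\phi$ differ by at
most $1$, so $\phi$ is a constant plus the indicator of $\argmax\phi$.

\begin{definition}[path]
A \emph{path} is a network formed by an alternating sequence of variables and
binary constraints, with a terminal at each end and with at most $k-2$ unary
constraints on each variable. A path with two plugs defines a \emph{path
function}
\[
\Psi(x_0,x_n)=\max_{x_1,\ldots,x_{n-1}}
\Bigl(\sum_{i=1}^{n}g_i(x_{i-1},x_i)+\sum_{i=1}^{n-1}w_i(x_i)\Bigr),
\]
where $n\ge1$, each $g_i\in\hF$ is binary, and each $w_i$ is a sum of at most
$k-2$ unary predicates from $\hF$.
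\end{definition}

We view path functions as matrices. Two entries in the same row or column differ
by at most $1$. The following is immediate from~(\ref{eq:list}).

\begin{observation}\label{obs:path}
Suppose that a path ends in a plug, and that its other terminal is closed or is
a plug with a fixed value. Then the output is a constant plus the indicator of a
section of the last binary predicate.
\end{observation}

\subsection{Links}

\begin{definition}[link, the graph $\Gamma_k(\F)$]
Let $\Psi$ be a path function with maximum $M$, and let $(a,b),(c,d)\in D^2$.
\begin{itemize}
\item $\Psi$ is a \emph{negative link} between $(a,b)$ and $(c,d)$ if
$\Psi(a,c)=\Psi(a,d)=\Psi(b,c)=M$ and $\Psi(b,d)=M-1$.
\item $\Psi$ is a \emph{positive link} between them if $\Psi(a,c)=M$,
$\Psi(b,d)=M-1$, and $M$ appears neither in row $b$ nor in column $d$.
\end{itemize}
The signed graph $\Gamma_k(\F)$ has vertex set $D^2$ and an edge of the
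corresponding sign for each link, with loops allowed. It is \emph{balanced} if
there is a map $\eps:D^2\to\{1,-1\}$ such that each link between $(a,b)$ and
$(c,d)$ has sign $\eps(a,b)\eps(c,d)$.
\end{definition}

\begin{lemma}\label{lem:loop}
The graph $\Gamma_k(\F)$ is balanced if and only if it has no negative loop.
\end{lemma}

\begin{proof}
A signed graph is balanced exactly when no closed walk has an odd number of
negative edges. So it suffices to show that links compose and that their signs
multiply. Let $\Psi_1$ link $(a,b)$ with $(c,d)$, and let $\Psi_2$ link $(c,d)$
with $(e,h)$. Subtract constants so that both have maximum $0$, and put
\[
\Psi(x,z)=\max_y\bigl(\Psi_1(x,y)+u_d(y)+\Psi_2(y,z)\bigr).
\]

If both links are negative, then $\max\Psi=\Psi(a,e)=1$, using $y=d$. Row $b$ and
column $h$ are at most $0$, and $\Psi(b,h)=0$, using $y=c$. So $\Psi$ is a
positive link.

If $\Psi_1$ is negative and $\Psi_2$ is positive, then $\Psi\le0$. We have
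$\Psi(a,e)=\Psi(b,e)=0$ using $y=c$, and $\Psi(a,h)=0$ using $y=d$, while
$\Psi(b,h)=-1$. So $\Psi$ is a negative link. The other mixed case is symmetric.

If both links are positive, then $\max\Psi=\Psi(a,e)=0$, using $y=c$. Row $b$ and
column $h$ are at most $-1$, and $\Psi(b,h)=-1$, using $y=d$. So $\Psi$ is a
positive link.
\end{proof}

\begin{lemma}\label{lem:hard}
If $\Gamma_k(\F)$ has a negative loop, then $\BCSP{\F\cup\C_D}{k}$ is
$\APX$-complete.
\end{lemma}

\begin{proof}
Take a path with $\Psi(a,a)=\Psi(a,b)=\Psi(b,a)=\max\Psi>\Psi(b,b)$, and discard
any constraints $u_D$. Write each remaining predicate as a projection of a
predicate from $\F\cup\C_D$, with its positions possibly permuted. Fix three
optimal assignments with end values $(a,a)$, $(a,b)$ and $(b,a)$, including the
choices of elements from the lists. Shrink each list to the elements that these
assignments use. This does not increase any entry of $\Psi$, and it preserves the
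three maximal entries just named. Now replace each list $L$ by a new variable
with the constraints $u_d$, $d\in L$. By~(\ref{eq:list}), this adds a constant to
$\Psi$. Since $|L|\le3$, the new variable has at most four occurrences. We obtain
a gadget over $\F\cup\C_D$ that attains its maximum $M$ on $(a,a)$, $(a,b)$ and
$(b,a)$, but not on $(b,b)$.

Let $(V,E)$ be a cubic graph with independence number $\alpha$. Introduce a
variable with the constraint $u_b$ for each vertex, and put a copy of the gadget
on each edge. Each vertex variable has four occurrences. Assigning $b$ to an
independent set of size $s$ and $a$ to the other vertices gives a solution of
value $M|E|+s$. Conversely, take a solution of value $M|E|+s$, and let $X$ be the
set of vertices with value $b$. Then $X$ spans at most $|X|-s$ edges. Deleting
one end of each leaves an independent set of size at least $s$. Hence the optimum
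is $M|E|+\alpha$. This is at most $(6M+1)\alpha$, since $\alpha\ge|V|/4$. So we
have an $L$-reduction.
\end{proof}

\section{Supermodularity and balance}\label{sec:super}

\subsection{Basics of supermodularity}

\begin{definition}[supermodular function]
A function $f:D^r\to\mathbb Z$ is \emph{supermodular} on a chain (a linear order)
on $D$ if
$f(\mathbf a)+f(\mathbf b)\le f(\min(\mathbf a,\mathbf b))+f(\max(\mathbf a,\mathbf b))$
for all $\mathbf a,\mathbf b\in D^r$, where $\min$ and $\max$ act coordinatewise.
A set of predicates is supermodular on a chain if all its members are.
\end{definition}

For any function $g$ of two arguments, including a network with two terminals,
put
\[
\Delta_g(a,b;c,d)=g(a,c)+g(b,d)-g(a,d)-g(b,c).
\]
A binary function $g$ on $D$ is supermodular if and only if
$\Delta_g(a,b;c,d)\ge0$ whenever $a<b$ and $c<d$. We use two standard facts.
First, unary functions are supermodular, and supermodularity is preserved by sums
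and by maximizing over a variable~\cite{Topkis}. Second, a function is
supermodular on a chain if and only if this holds for all binary functions
obtained from it by fixing the other variables~\cite[Lemma~6.3]{BKR}.

\subsection{Steps}

In this subsection, $\Gamma_k(\F)$ is balanced and $\eps$ is a map that witnesses
this.

\begin{definition}[signal, step]
A path function $\Psi$ is a \emph{signal with head $(a,b)$} if row $a$ dominates,
that is, $\Psi(a,y)\ge\Psi(x,y)$ for all $x,y$. Let $S_a=\argmax\Psi(a,\cdot)$ and
$S_b=\argmax\Psi(b,\cdot)$. We write $S_a\nearrow S_b$ if $\eps(a,b)=1$, and
$S_b\nearrow S_a$ otherwise. Each pair $S\nearrow S'$ that arises in this way is
a \emph{step}.
\end{definition}

If integer functions satisfy $m\le m'\le m+1$, then their sets of maximizers are
nested. Hence the two sets in a step are nested. By Observation~\ref{obs:path},
they are admissible inputs. Extending a signal at its second end gives a signal
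with the same head, so passing both sets of a step through a further variable and
binary constraint gives another step. Replacing $\eps$ by $-\eps$ reverses all
steps.

\begin{lemma}\label{lem:steps}
If $S\nearrow S'$ and $R\nearrow R'$, then $\Delta_P(S,S';R,R')\ge0$ for every
path $P$ with two sockets.
\end{lemma}

\begin{proof}
Let the steps come from signals with heads $(a,b)$ and $(c,d)$. Join the second
plugs of these signals to the sockets of $P$. In the resulting path function
$\Psi$, row $a$ dominates all rows and column $c$ dominates all columns. Subtract
a constant so that $\Psi(a,c)=0$. Then $\Psi(b,c)$ and $\Psi(a,d)$ lie in
$\{0,-1\}$, and $\Psi(b,d)$ is below each of them by $0$ or $1$. So
$\Delta_\Psi(a,b;c,d)$ is zero unless the triple
$(\Psi(b,c),\Psi(a,d),\Psi(b,d))$ is $(0,0,-1)$ or $(-1,-1,-1)$. In the first
case $\Psi$ is a negative link and $\Delta_\Psi=-1$. In the second it is a
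positive link and $\Delta_\Psi=1$. Therefore
$\Delta_P(S,S';R,R')=\eps(a,b)\eps(c,d)\Delta_\Psi(a,b;c,d)\ge0$.
\end{proof}

\subsection{From balance to a chain}

\begin{proposition}\label{prop:chain}
If $\F$ is supermodular on some chain, then $\Gamma_k(\F)$ is balanced. The
converse holds if $k\ge6$ or $\U_D\subseteq\F$.
\end{proposition}

\begin{proof}
Suppose that $\F$ is supermodular on a chain. By~(\ref{eq:list}), so are all
predicates in $\hF$ and all path functions. A negative loop at $(a,b)$ would have
$\Delta_\Psi(a,b;a,b)=\Delta_\Psi(b,a;b,a)=-1$. So there is none, and
Lemma~\ref{lem:loop} applies.

Now suppose that $\Gamma_k(\F)$ is balanced, and that $k\ge6$ or
$\U_D\subseteq\F$. For $a\ne b$, call the functions $2u_a+u_b$, $2u_a+2u_b$ and
$u_a+2u_b$ \emph{filters}. Each filter is a sum of at most four predicates from
$\C_D$, and also of two predicates from $\U_D$. So it may be placed on a variable
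of a path. For a filter $w$, the difference $w(a)-w(b)$ can be any of $1,0,-1$.

Put $\delta_{ab}(S)=u_S(b)-u_S(a)$. Write $a\leadsto b$ if some step
$S\nearrow S'$ increases $\delta_{ab}$. Since $S$ and $S'$ are nested, we then
have $\delta_{ab}(S)=s$ and $\delta_{ab}(S')=s+1$ with $s\in\{-1,0\}$. Let
$g\in\hF$ be binary. We prove three claims.

\smallskip\noindent
\emph{(i) We cannot have both $a\leadsto b$ and $b\leadsto a$.}
Otherwise there is also a step $R\nearrow R'$ with $\delta_{ab}(R)=t+1$ and
$\delta_{ab}(R')=t$, where $t\in\{-1,0\}$. Let $P$ be a single variable with two
sockets and a filter $w$ such that $w(a)-w(b)=s+t+1$. A value outside $\{a,b\}$
scores at most $2$, so the maximum is attained at $a$ or $b$. Thus
\[
P(X,Y)=w(a)+u_X(a)+u_Y(a)+\max\bigl(0,\ \delta_{ab}(X)+\delta_{ab}(Y)-s-t-1\bigr).
\]
Among the four pairs of inputs, the last term is $1$ for $(S',R)$ and $0$ for the
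others. Hence $\Delta_P(S,S';R,R')=-1$, contrary to Lemma~\ref{lem:steps}.

\smallskip\noindent
\emph{(ii) If $a\leadsto b$ and $\Delta_g(a,b;c,d)>0$, then $c\leadsto d$.}
For a filter with $w(a)-w(b)=s+1$, the sets of maximizers of $u_S+w$ and
$u_{S'}+w$ are $\{a\}$ and $\{a,b\}$. For a filter with $w(a)-w(b)=s$, they are
$\{a,b\}$ and $\{b\}$. Extending by $g$ and using~(\ref{eq:list}), we get steps
$X\nearrow Y$ and $Y\nearrow Z$. Here $u_X$, $u_Y$ and $u_Z$ equal, up to
constants, $g(a,\cdot)$, $\max(g(a,\cdot),g(b,\cdot))$ and $g(b,\cdot)$. Since
$\delta_{cd}(Z)-\delta_{cd}(X)=\Delta_g(a,b;c,d)>0$, one of the two steps
increases $\delta_{cd}$.

\smallskip\noindent
\emph{(iii) If $\Delta_g(a,b;c,d)\ne0$, then $c\leadsto d$ or $d\leadsto c$.}
After swapping $a$ and $b$ if necessary, exactly one of $c,d$ lies in
$E=\{y\mid g(b,y)>g(a,y)\}$. Consider the path function
\[
\max_z\bigl(g(z,x)+2u_a(z)+u_b(z)+g(z,y)\bigr)=2+g(a,x)+g(a,y)+u_E(x)u_E(y).
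\]
Any row $x$ with $g(a,x)=1$ dominates. If there is no such row, then any row
$x\in E$ dominates. Up to constants, the rows are $g(a,\cdot)$ and
$g(a,\cdot)+u_E$, and both kinds occur. So we obtain a step that changes
$\delta_{cd}$.

\smallskip
By (i), the relation $\leadsto$ extends to a tournament on $D$. If $(a,b)$ and
$(c,d)$ are arcs of this tournament, then $\Delta_g(a,b;c,d)\ge0$. Otherwise,
(iii) for the transpose of $g$ gives $a\leadsto b$, and then (ii) gives
$d\leadsto c$. Hence, for every arc $(c,d)$, the function $g(x,d)-g(x,c)$ is
non-decreasing along arcs, and so it is constant on strongly connected
components. Thus $\Delta_g(a,b;c,d)=0$ whenever $a$ and $b$ lie in the same
component. By symmetry, the same holds whenever $c$ and $d$ do. Choose a chain
that agrees with the tournament between different components. All binary
predicates in $\hF$ are supermodular on this chain, and therefore so is $\F$.
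\end{proof}

\section{Main result}\label{sec:main}

A feasible solution of the \emph{basic linear programming relaxation} of an
instance $\I$ consists of a distribution $\mu_v$ on $D$ for each variable $v$,
and a distribution $\nu_C$ on $D^r$ for each constraint $C$ of arity $r$. If $v$
is in position $i$ of $C$, then the $i$th marginal of $\nu_C$ must be $\mu_v$.
The value of the solution is the sum, over all $C$, of the probability that $C$
is satisfied under $\nu_C$. The maximum value $\LP(\I)$ is computable in
polynomial time, and $\LP(\I)\ge\Opt(\I)$. The next result is proved in
Appendix~\ref{app}.

\begin{proposition}\label{prop:lp}
If $\Gamma_k(\F)$ is balanced, then $\LP(\I)=\Opt(\I)$ for every instance $\I$ of
$\BCSP\hF k$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\F$ be a finite set of predicates on $D$, and let $k\ge4$.
\begin{enumerate}
\item If $\Gamma_k(\F)$ is balanced, then $\BCSP{\F\cup\C_D}{k}$ belongs to $\PO$
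and its basic linear programming relaxation is exact. Otherwise, the problem is
$\APX$-complete.
\item If $k\ge6$ or $\U_D\subseteq\F$, then $\Gamma_k(\F)$ is balanced if and
only if $\F$ is supermodular on some chain on $D$.
\end{enumerate}
In particular, if $\F$ is not supermodular on any chain on $D$, then
$\BCSP{\F\cup\C_D}{6}$ and $\BCSP{\F\cup\U_D}{4}$ are $\APX$-complete.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_k(\F)$ is balanced. By Proposition~\ref{prop:lp}, we can
compute the optimum of any instance of $\BCSP\hF k$. Substituting a value for a
variable gives another such instance. So we can find an optimal assignment by
fixing the variables one at a time. If $\Gamma_k(\F)$ is not balanced, apply
Lemmas~\ref{lem:loop} and~\ref{lem:hard}. Part~2 is
Proposition~\ref{prop:chain}.
\end{proof}

We now show that the bounds are optimal. Let $\F_4=\{nand\}$ on $\{0,1\}$, where
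$nand(x,y)=0$ only for $x=y=1$. On $\{0,1,2,3\}$, let $X=\{1,2,3\}$,
$J_5=\{1,3\}$ and $J_6=\{3\}$. For $k=5,6$, let $\F_k=\{f,f_k\}$, where
\[
f(x,y)=u_X(x)u_1(y)+u_3(y),\qquad f_k(x,y)=u_X(x)u_2(y)+u_{J_k}(y).
\]

\begin{proposition}\label{prop:sharp}
For $k\in\{4,5,6\}$, the set $\F_k$ is not supermodular on any chain, and
$\BCSP{\F_k\cup\C_D}{k}$ is $\APX$-complete. However,
$\BCSP{\F_k\cup\C_D}{(k-1)}$ and $\BCSP{\F_4\cup\U_D}{3}$ belong to $\PO$.
\end{proposition}

\begin{proof}
The predicate $nand$ is a negative loop at $(0,1)$. With $w_5=u_1+2u_2$ and
$w_6=2u_1+2u_2$, we have
\[
\max_y\bigl(f(x,y)+w_k(y)+f_k(x',y)\bigr)=2+\max(u_X(x),u_X(x')).
\]
This is a negative loop at $(1,0)$ in $\Gamma_k(\F_k)$. The first assertion
follows from Proposition~\ref{prop:chain} and Lemma~\ref{lem:hard}.

In an instance of $\BCSP{\F_4\cup\U_D}{3}$, a variable with no constraint $u_1$
can be set to $0$ without loss. Each remaining variable occurs at most twice in
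binary constraints. So the instance falls into paths and cycles, which can be
solved by dynamic programming.

Now let $k\in\{5,6\}$, and take an instance with at most $k-1$ occurrences per
variable. Give each binary constraint a new variable $\tau\in\{0,1\}$, using
\[
u_X(x)u_c(y)=\max_{\tau}\ \tau\bigl(u_X(x)+u_c(y)-1\bigr).
\]
For fixed values of the new variables, each original variable $v$ can be
optimized separately. The optimum is therefore the maximum of
$\sum_vh_v-\sum\tau$, where $h_v$ depends only on the new variables of the
constraints containing $v$. We show that every $h_v$ is supermodular. The maximum
can then be found by submodular function minimization~\cite{Schrijver}.

We may give $h_v$ a separate argument for each occurrence of $v$ in a binary
constraint, since identifying arguments preserves supermodularity. Fixing all but
two arguments leaves a function
\[
\max_y\bigl(\sigma u_Y(y)+\tau u_Z(y)+w(y)\bigr),\qquad Y,Z\in\{X,\{1\},\{2\}\}.
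\]
If $Y$ and $Z$ are nested, order $D$ so that both are upward closed. The
expression being maximized is then supermodular, and so is the maximum. Otherwise
we may take $Y=\{1\}$ and $Z=\{2\}$. In this case the function can depend on both
$\sigma$ and $\tau$ only if $w(1)=w(2)\ge w(3)$. Now $w$ is the sum of $u_3$,
$u_{J_k}$, and at most $k-3$ indicators coming from the other occurrences. Each
of these indicates a singleton, the empty set, or a set containing $3$. So each
contributes at most $1$ to $w(1)+w(2)-2w(3)$. The term $u_3+u_{J_k}$ contributes
$2-k$. The total is negative, as required.
\end{proof}

\begin{remark}
For fixed $D$ and $k$, the graph $\Gamma_k(\F)$ can be computed in polynomial
time from the tables of the predicates in $\F$. Indeed, a predicate of arity $r$
has at most $r^22^{|D|r}$ unary and binary projections. There are at most
$3^{|D|^2}$ path functions up to additive constants, and they can be generated by
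extending paths until no new function appears.
\end{remark}

\begin{remark}
Exactness of the relaxation does not characterize the tractable cases for $k=3$.
A triangle of $nand$ constraints with $u_1$ on each variable has optimum $4$ and
relaxation value at least $9/2$. Also, no uniform occurrence bound exists without
fixed-value constraints. The disequality predicate on $q$ values gives an
$\APX$-complete problem, but greedy colouring solves it when each variable has
fewer than $q$ occurrences.
\end{remark}

\section{Application to {\sc List $H$-colouring} optimization}\label{sec:hcol}

Let $H$ be a digraph with vertex set $D$ and adjacency predicate $h$. The
optimization version of {\sc List $H$-colouring}, considered in~\cite{DJKK},
takes as input a digraph with a non-negative integer score function on $D$ at
each vertex. The goal is to map the vertices to $D$ so as to maximize the total
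score plus the number of arcs mapped to arcs of $H$. The problem is tractable
when $h$ is supermodular on some chain. For any $H$, dynamic programming solves
it on inputs of maximum degree two, where the degree counts both incoming and
outgoing arcs.

\begin{corollary}
If $h$ is not supermodular on any chain, then {\sc List $H$-colouring}
optimization is $\APX$-complete on digraphs of maximum degree three with all
scores in $\{0,1,2\}$.
\end{corollary}

\begin{proof}
Let $\F=\{h\}\cup\U_D$ and $k=4$. By Proposition~\ref{prop:chain} and
Lemma~\ref{lem:loop}, there is a negative loop. The only binary predicates in
$\hF$ are $h$ and its transpose, and every non-zero unary predicate belongs to
$\F$. So the reduction in Lemma~\ref{lem:hard} can use the path itself as its
gadget. It produces an oriented subdivision of a cubic graph with at most two
unary constraints at each vertex.
\end{proof}

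\appendix
\section{Appendix: Exactness of the relaxation}\label{app}

In this appendix we prove Proposition~\ref{prop:lp}. We assume that
$\Gamma_k(\F)$ is balanced, and an instance always means an instance of
$\BCSP\hF k$. An \emph{edge} of a network is an occurrence of a variable in a
constraint of arity at least two. The \emph{size} of a network is its number of
edges. Cutting an edge reduces the size by one, and closing a terminal does not
increase it.

Cut an occurrence in an instance $\I$. This gives a network $G$ with one socket
and one plug. Let $\Opt(\I)+\Phi(x,y)$ be the largest number of constraints of
$G$ that can be satisfied when the socket has value $x$ and the plug has value
$y$. Then $\max_x\Phi(x,x)=0$. Two entries in the same row of $\Phi$ differ by at
most $1$, so $\Phi\le1$.

\begin{definition}[splitting]
The instance $\I$ \emph{splits} at this occurrence if there is $u_S\in\hF$ such
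that $\Phi(x,y)\le u_S(y)-u_S(x)$ for all $x,y\in D$.
\end{definition}

An instance always splits at an occurrence in a unary constraint $u_S$, with the
same set $S$. We prove the following stronger form of Proposition~\ref{prop:lp}.

\begin{proposition}\label{prop:split}
Every instance $\I$ splits at every occurrence and satisfies
$\LP(\I)=\Opt(\I)$.
\end{proposition}

We use induction on the size. The claim is clear for size $0$. For the rest of
the appendix, fix $n\ge1$ and assume the claim for all instances of size less
than $n$. We call a network \emph{small} if its size is less than $n$.

In Section~\ref{app:small} we show that small networks behave like paths. In
Section~\ref{app:order} we use steps to order the support of a predicate. In
Section~\ref{app:step} we show that cutting an edge gives an operator that is
monotone for this order, and we deduce that the instance splits.

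\subsection{Replacing small networks by paths}\label{app:small}

\begin{lemma}\label{lem:output}
Let $N$ be a small network whose only terminal is a plug, in position $i$ of a
predicate $f$. Then the output of $N$ is a constant plus the indicator of a
section of $f$ at $i$.
\end{lemma}

\begin{proof}
If the constraint containing the plug has no variables, there is nothing to
prove. Otherwise, choose an occurrence in this constraint, and let $\phi$ be the
output of $N$. With input $-\phi$ the network has value $0$. Closing the plug
with this input gives a small instance, which splits at the chosen occurrence,
say with the set $S$.

Cut this occurrence in $N$. Give the new socket the input $u_S$ and the new plug
the input $-u_S$. Let $\phi'$ be the resulting function of the value of the old
plug. The splitting inequality says that $\phi'-\phi\le0$. Giving the two new
terminals equal values shows that $\phi'\ge\phi$. Thus closing the two new
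terminals changes the output only by a constant, and it projects one position of
$f$. Repeat until no variable is left in the constraint.
\end{proof}

Networks with two terminals can be joined \emph{in series}, each plug between two
members being joined to a socket.

\begin{lemma}\label{lem:paths}
Let $N$ be a series of small networks with two terminals each. Suppose that
$\Delta_N(m,m';t,t')<0$ for some admissible inputs. Then $\Delta_P(m,m';t,t')<0$
for some path $P$ whose two terminals are of the same kinds as those of $N$.
\end{lemma}

\begin{proof}
We first show that the claim holds for a series if it holds for each member
separately. The part of the series on one side of a member, supplied with either
of its two inputs, acts on that member as an input. This input is admissible. At
a plug this is automatic, and at a socket it follows by applying
Lemma~\ref{lem:output} one member at a time. So we can replace the member by a
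path while keeping $\Delta<0$. We do this for each member in turn, using
Observation~\ref{obs:path} for the members that have already been replaced. A
series of paths is a path.

It remains to treat a single small network $N$, and we use induction on its size.
The terminals are in the same connected component, since $\Delta_N\ne0$. If $N$
has no edges, this component is a variable with two sockets or a binary
constraint with two plugs. Both are paths.

Otherwise, cut an edge and take three copies of the resulting network. Join the
new plug of the first copy to the new socket of the second, and the new plug of
the second to the new socket of the third. Close the two remaining new terminals
with input $0$. For $0\le p,q\le3$, let $V(p,q)$ be the value obtained as
follows. At their first terminals, the first $p$ copies get $m'$ and the others
get $m$. At their second terminals, the first $q$ copies get $t'$ and the others
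get $t$.

Suppose that all three copies get the same pair of inputs, say $(m,t)$. Repeating
an optimal assignment shows that the value is at least $3N(m,t)$. The small
instance obtained by closing $N$ splits at the cut occurrence. Adding three
splitting inequalities, we see that the value is at most $3N(m,t)+1$. Hence
\[
\sum_{p,q=1}^{3}\Delta_V(p-1,p;q-1,q)=\Delta_V(0,3;0,3)
\le3\Delta_N(m,m';t,t')+2<0 .
\]
Choose a negative term on the left. It equals $\Delta_{N'}(m,m';t,t')$, where
$N'$ is obtained by leaving open the first terminal of copy $p$ and the second
terminal of copy $q$, and closing the other four. By Lemma~\ref{lem:output}, the
copies outside the range from $p$ to $q$ act as admissible inputs, so we may
absorb them by closing terminals. Then $N'$ is a series of networks, each smaller
than $N$. The induction hypothesis and the first paragraph give the required
path.
\end{proof}

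\subsection{Ordering the support}\label{app:order}

A pair $(Q,Q')$ of nested sets \emph{leads from $c$ to $d$} if $c\in Q$,
$d\in Q'$ and $\{c,d\}\not\subseteq Q\cap Q'$. So either the pair \emph{adds} $d$
to a set containing $c$, or it \emph{removes} $c$ and keeps $d$.

\begin{lemma}\label{lem:opposite}
If $(Q,Q')$ leads from $c$ to $d$ and $(R,R')$ leads from $d$ to $c$, then
$\Delta_P(Q,Q';R,R')<0$ for some path $P$ consisting of one variable. In
particular, two steps cannot lead in opposite directions between $c$ and $d$.
\end{lemma}

\begin{proof}
If both pairs add, or both remove, put the constraints $u_c$ and $u_d$ on the
variable. Its value is $3$ on the two mixed pairs of inputs. Of $P(Q,R)$ and
$P(Q',R')$, one is $2$ and the other is $3$. If the first pair adds $d$ and the
second removes $d$, use only $u_d$. Then $P(Q',R)=3$ and the other three values
are $2$. If the first pair removes $c$ and the second adds $c$, use $u_c$ in the
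same way. In all cases $\Delta_P=-1$. The last assertion follows from
Lemma~\ref{lem:steps}.
\end{proof}

Fix a predicate $f\in\hF$ and one of its positions, and write $f(y,\bz)$ with $y$
in this position. Slices and sections now refer to this position, and $W$ is the
support.

\begin{lemma}\label{lem:grow}
Let $S$ be a non-empty slice and let $b\in W\setminus S$. Then there are sections
$S=U_0\subseteq U_1\subseteq\cdots\subseteq U_r$ with $b\in U_r$ such that either
$U_{j-1}\nearrow U_j$ for all $j$, or $U_j\nearrow U_{j-1}$ for all $j$.
\end{lemma}

\begin{proof}
Let $S$ be the slice at $\bz^0$, and choose $c\in S$. Among the tuples $\bz^1$
with $f(b,\bz^1)=1$, choose one at minimum Hamming distance from $\bz^0$. We may
assume that the two tuples differ exactly in the coordinates $1,\ldots,r$. For
$j\le r$, let $h_j(y,z_j)$ be obtained from $f$ by projecting each coordinate
$i\ne j$ along $\{z^0_i,z^1_i\}$. Then $h_j(c,z_j^0)=h_j(b,z_j^1)=1$, and
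$h_j(b,z^0_j)=0$ by the choice of $\bz^1$. Put
\[
L_j=\{z_j^0\}\cup\{x\mid h_j(b,x)=1\}.
\]
Let $U_j$ be the section with the lists $L_i$ for $i\le j$ and $\{z_i^0\}$ for
$i>j$. Then $U_0=S$ and $b\in U_r$.

Let $g_j(z_j,y)$ be obtained from $f$ by projecting all coordinates $i\ne j$
along the lists that define $U_{j-1}$. Consider the path function
\[
\Psi_j(y',y)=\max_x\bigl(h_j(y',x)+u_{z_j^0}(x)+g_j(x,y)\bigr).
\]
A value $x\ne z^0_j$ scores at most $2$. Hence row $c$ equals $2+u_{U_{j-1}}$,
and it dominates. By~(\ref{eq:list}), row $b$ equals $1+u_{U_j}$. So all the
$\Psi_j$ are signals with the same head $(c,b)$, and their steps all have the
same direction.
\end{proof}

Two elements of $W$ are \emph{separated} if some slice contains exactly one of
them. For $c,d\in W$, write $c\prec d$ if they are separated and some step leads
from $c$ to $d$. By Lemma~\ref{lem:opposite}, this relation is asymmetric. In the
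first case of Lemma~\ref{lem:grow}, we have $c\prec d$ for all $c\in S$ and
$d\in U_r\setminus S$. In the second case, we have $d\prec c$ for all such $c$
and $d$. So separated elements are always comparable. Moreover, for a non-empty
slice $S$ and $b\in W\setminus S$, either all elements of $S$ precede $b$ or all
follow it. We write $S\prec b$ or $b\prec S$ accordingly.

\begin{lemma}\label{lem:trans}
The relation $\prec$ is transitive.
\end{lemma}

\begin{proof}
Let $x\prec y\prec z$. By Lemma~\ref{lem:grow}, some step whose sets are sections
leads from $x$ to $y$. If $x$ and $z$ were not separated, then every section
would contain both or neither of them. This step would then lead from $z$ to $y$,
which is impossible. So $x$ and $z$ are comparable, and it remains to exclude
$z\prec x$.

Suppose that $z\prec x$. No slice contains exactly two of $x,y,z$, since these
two lie on different sides of the third. As all three pairs are separated, at
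least two of the singletons occur as intersections of slices with $\{x,y,z\}$. By
cyclic symmetry, we may assume that $\{x\}$ and $\{z\}$ occur. Apply
Lemma~\ref{lem:grow} to both slices, with $b=y$. The first application gives a
step $Q\nearrow Q'$ with $x\in Q$ and $y\in Q'\setminus Q$. The second gives a
step $R\nearrow R'$ with $y\in R\setminus R'$. Here $x\notin R$, because all the
elements added in the second application precede $z$.

Let $P$ be one variable with the constraints $u_x$ and $u_y$. On the four pairs
of inputs, $x$ scores $2$, and only $y$ can score more. Thus $P(Q',R)=3$ and the
other three values are $2$. This contradicts Lemma~\ref{lem:steps}.
\end{proof}

For non-empty $Q,Q'\subseteq W$, write $Q\preceq Q'$ if $c\prec d$ whenever
$c\in Q$, $d\in Q'$ and $\{c,d\}\not\subseteq Q\cap Q'$. This is a version of the
strong set order~\cite{Topkis}, and it is transitive. To see this, let
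$Q\preceq Q'\preceq Q''$, $c\in Q$ and $d\in Q''$, and suppose that
$c\notin Q''$. If $c\in Q'$ or $d\in Q'$, then $c\prec d$ follows directly.
Otherwise $c\prec q\prec d$ for any $q\in Q'$. The case $d\notin Q$ is symmetric.

\subsection{The inductive step}\label{app:step}

Let $\I$ have size $n$, and cut one of its edges. Let $G$ and $\Phi$ be as at the
beginning of the appendix, so that $G$ is small. The words slice and section, and
the symbols $W$, $\prec$ and $\preceq$, refer to the position of the plug of $G$.

We view $\Phi$ as a weight function on the complete digraph on $D$, with loops.
Let $\Phi^t(x,y)$ be the maximum weight of a walk of length $t$ from $x$ to $y$.
For a non-empty set $S$ and $t\ge1$, put
\[
\Phi^t[S]=\argmax_y\ \max_x\bigl(u_S(x)+\Phi^t(x,y)\bigr),\qquad \Phi^0[S]=S .
\]
Up to a constant, the indicator of $\Phi^t[S]$ is the output of $t$ copies of $G$
in series with input $S$. So the map $S\mapsto\Phi^t[S]$ is the $t$th iterate of
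the map $S\mapsto\Phi[S]$. If $S$ is a section, then $\Phi^t[S]$ is a section or
$D$, by Lemma~\ref{lem:output}.

\begin{lemma}\label{lem:mono}
Let $S$ be a non-empty slice and let $b\in W\setminus S$. Then there is a set $U$
with $S\cup\{b\}\subseteq U\subseteq W$ such that, for all $t\ge0$,
\[
\Phi^t[S]\cap W\preceq\Phi^t[U]\cap W\ \text{ if }S\prec b,\qquad
\Phi^t[U]\cap W\preceq\Phi^t[S]\cap W\ \text{ if }b\prec S .
\]
\end{lemma}

\begin{proof}
Take $U=U_r$ from Lemma~\ref{lem:grow}. By symmetry, assume that $S\prec b$, so
that $U_{j-1}\nearrow U_j$ for all $j$. Put $Q=\Phi^t[U_{j-1}]$ and
$Q'=\Phi^t[U_j]$. Since $\preceq$ is transitive, it suffices to show that
$Q\cap W\preceq Q'\cap W$.

The inequalities $u_{U_{j-1}}\le u_{U_j}\le u_{U_{j-1}}+1$ carry over to the
outputs, so $Q$ and $Q'$ are nested. Suppose that $(Q,Q')$ leads from $c$ to $d$,
where $c,d\in W$. One of the two sets contains exactly one of $c,d$, and this set
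is a section. Hence $c$ and $d$ are separated. If $d\prec c$, then some step
$R\nearrow R'$ leads from $d$ to $c$. Take the path $P$ given by
Lemma~\ref{lem:opposite}, and let $N$ be the series of $t$ copies of $G$ followed
by $P$. Then $\Delta_N(U_{j-1},U_j;R,R')<0$. By Lemma~\ref{lem:paths}, the same
holds for a path with two sockets, contrary to Lemma~\ref{lem:steps}. Therefore
$c\prec d$.
\end{proof}

Now let $\Theta=\Phi^t$ for some $t\ge1$, and suppose that
\begin{equation}\label{eq:theta}
\max\Theta=1\qquad\text{and}\qquad\Theta(x,x)\le0\ \text{ for all }x .
\end{equation}
Call $x\to y$ an \emph{arc} if $\Theta(x,y)=1$. Let $A$ be the set of tails of
arcs and $B$ the set of heads of arcs. Let $\Out(S)$ be the set of heads of arcs
with tail in $S$. We use two simple facts.

\begin{enumerate}
\item[(a)] For every arc $x\to y$, there is a slice $S$ with
$y\in S\subseteq\Out(x)$, and hence with $x\notin S$. In particular,
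$B\subseteq W$.
\item[(b)] If $S$ meets $A$, then $\Theta[S]=\Out(S)$. Otherwise,
$\Theta[S]=B\cup\{y\mid\Theta(x,y)=0\text{ for some }x\in S\}$.
\end{enumerate}

Fact (b) is immediate from the definition. For (a), take an assignment to $t$
copies of $G$ that attains $\Theta(x,y)$. Let $S$ be the slice determined by the
other positions of the constraint containing the last plug. Changing only the
value of this plug shows that
\begin{equation}\label{eq:change}
\Theta(x,y')\ge\Theta(x,y)-u_S(y)+u_S(y')\qquad\text{for all }y' .
\end{equation}
Taking $y'=x$ gives $y\in S$, and then $S\subseteq\Out(x)$ follows.

\begin{lemma}\label{lem:AB}
If \textup{(\ref{eq:theta})} holds, then $A\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $A\cap B\ne\emptyset$. By (a), the two ends of any arc with tail in
$W$ are comparable. We consider two cases.

\smallskip\noindent
\underline{Case 1.} The arcs contain a directed cycle.\\
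Let $K$ be the set of elements of $W$ from which an infinite walk along arcs
starts. The cycle lies in $K$, so by Lemma~\ref{lem:trans} there is an arc
$y\to x$ in $K$ with $x\prec y$. Among such arcs, choose one with $x$ minimal and
then with $y$ minimal. Let $S$ be a slice with $x\in S\subseteq\Out(y)$. Then
$S\prec y$.

We claim that $x\notin\Out(S)$. Suppose that $v\to x$ with $v\in S$. Then
$v\in K$ and $v\prec y$. If $x\prec v$, then the arc $v\to x$ contradicts the
choice of $y$. If $v\prec x$, then the arc $y\to v$ contradicts the choice of
$x$.

Apply Lemma~\ref{lem:mono} to $S$ and $y$. Both $S$ and $U$ contain $x\in A$, so
$\Out(S)\preceq\Out(U)$ by (b). Choose an arc $x\to x'$ with $x'\in K$. We have
$x'\in\Out(S)$ and $x\in\Out(U)\setminus\Out(S)$, so $x'\prec x$. Now the arc
$x\to x'$ contradicts the choice of $x$.

\smallskip\noindent
\underline{Case 2.} The arcs contain no directed cycle.\\
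Let $x_0\to\cdots\to x_\ell$ be a longest walk along arcs that starts in $W$.
Then $\ell\ge1$, and we may assume that $x_{\ell-1}\in B$. This is automatic for
$\ell\ge2$, and for $\ell=1$ we choose $x_0\in A\cap B$. Let $S$ be a slice with
$x_1\in S\subseteq\Out(x_0)$. After replacing $\eps$ by $-\eps$ if necessary, we
have $S\prec x_0$. Apply Lemma~\ref{lem:mono} to $S$ and $x_0$, and put
$Q=\Theta^{\ell-1}[S]$ and $Q'=\Theta^{\ell-1}[U]$.

Both $S$ and $U$ contain $x_1$. So, by (b), $Q=\Out^{\ell-1}(S)$ and
$Q'=\Out^{\ell-1}(U)$. By the maximality of $\ell$, both $Q$ and $\Out(Q')$ are
disjoint from $A$. Thus $x_\ell\in Q$ and $x_{\ell-1}\in Q'\setminus Q$, which
gives $x_\ell\prec x_{\ell-1}$.

Now apply $\Theta$ once more. The set $\Theta[Q]$ contains $B$, and so it
contains $x_{\ell-1}$. The set $\Theta[Q']=\Out(Q')$ contains $x_\ell$ but not
$x_{\ell-1}$. Lemma~\ref{lem:mono} gives $x_{\ell-1}\prec x_\ell$, a
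contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\Phi$ has a closed walk of positive weight. Then there are
$x_0,x_1$ with $\Phi(x_0,x_1)=1$ and $\Phi(x_1,x_0)=0$. Moreover, $\Phi(x,y)\le0$
for all $x\in W$ and $y\in D$.
\end{lemma}

\begin{proof}
Take a shortest closed walk of positive weight, and let $j\ge2$ be its length.
Every walk of length less than $j$ has weight at most $1$. Indeed, redirecting
its last move to its starting point closes it and loses at most $1$.

Suppose that $j\ge3$, and let $\omega\ge1$ be the weight of the closed walk.
Deleting any one move leaves weight at most $1$. So every move has weight at
least $\omega-1$, and at most $1$. If $\omega\ge2$, then all moves have weight
$1$, and deleting one leaves $j-1\ge2$, which is impossible. Hence one move has
weight $1$ and the others have weight $0$. Let $x,x',x''$ be consecutive vertices
joined by two moves of weight $0$. Deleting these moves in turn shows that
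$\Phi^{j-1}(x',x)=\Phi^{j-1}(x'',x')=1$. So $\Theta=\Phi^{j-1}$
satisfies~(\ref{eq:theta}) and has $x'\in A\cap B$, contrary to
Lemma~\ref{lem:AB}.

Thus $j=2$. From now on take $\Theta=\Phi$, which satisfies~(\ref{eq:theta}).
Since $A\cap B=\emptyset$, the closed walk consists of an arc $x_0\to x_1$ and a
move with $\Phi(x_1,x_0)=0$. It remains to show that $A\cap W=\emptyset$.

We first show that there is no arc $a\to c$ with $a\in W$ and $\Phi(c,a)=0$.
Given such an arc, take a slice $S$ with $c\in S\subseteq\Out(a)$. It is disjoint
from $A$. We may assume that $S\prec a$. For the set $U$ from
Lemma~\ref{lem:mono}, fact (b) gives $a\in\Phi[S]\setminus\Phi[U]$ and
$c\in\Phi[U]$. So $a\prec c$, a contradiction.

It follows that $x_0\notin W$. Inequality~(\ref{eq:change}) holds, with a
suitable slice, for any entry of $\Phi$. Applied to the entry $\Phi(x_1,x_0)$, it
shows that row $x_1$ is non-negative. As $x_1\notin A$, this row is zero. By the
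previous paragraph, $x_1\notin\Out(W)$.

Now suppose that there is an arc $a\to y$ with $a\in W$. Take a slice $S$ with
$x_1\in S\subseteq B$. We may assume that $S\prec a$, so that $x_1\prec a$. Apply
Lemma~\ref{lem:mono} to $S$ and $a$. We have $\Phi[S]=D$, while $\Phi[U]=\Out(U)$
contains $y$ but not $a$. Hence $a\prec y$.

Next take a slice $S'$ with $y\in S'\subseteq B$. Then $a\prec S'$. Apply
Lemma~\ref{lem:mono} to $S'$ and $a$, obtaining a set $U'\subseteq W$. The set
$\Phi[S']$ contains $x_1$, while $\Phi[U']=\Out(U')$ contains $y$ but not $x_1$.
Hence $y\prec x_1$. The cycle $x_1\prec a\prec y\prec x_1$ contradicts
Lemma~\ref{lem:trans}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Take a feasible solution of the relaxation of $\I$ with value
$\Opt(\I)+\gamma$. Let $\mu$ be its distribution at the variable of the cut edge,
and let $\mu(m)$ denote the expectation of $m$. Closing $G$ with admissible
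inputs $m$ and $t$ gives a small instance, whose relaxation is exact. Our
solution induces a solution of that relaxation. Using~(\ref{eq:list}), we get
\begin{equation}\label{eq:lp}
\gamma+\mu(m)+\mu(t)\le\max_{x,y}\bigl(m(x)+\Phi(x,y)+t(y)\bigr).
\end{equation}
If $\I$ splits at this edge, then the inputs $m=u_S$ and $t=-u_S$ give
$\gamma\le0$. So $\LP(\I)=\Opt(\I)$ in this case.

If $\Phi$ has no closed walk of positive weight, then $\I$ does split at this
edge. When $\Phi\le0$, take $S=D$. Otherwise, put $m_0=0$ and
$m_{j+1}(y)=\max_x(m_j(x)+\Phi(x,y))$. A row that contains $1$ is non-negative,
so $m_1\ge m_0$, and the sequence is non-decreasing. It is bounded, and so it
becomes constant. By Lemma~\ref{lem:output}, its limit is a constant plus some
$u_S\in\hF$. This set $S$ satisfies the splitting inequality.

If $\Phi$ has a closed walk of positive weight, then $\LP(\I)>\Opt(\I)$. Indeed,
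take an optimal assignment to $G$ for each move of the walk, and average these
assignments. The socket and the plug get the same distribution, so the average is
a feasible solution of the relaxation of $\I$.

Consequently, either the proposition holds for $\I$, or the hypothesis of
Lemma~\ref{lem:two} holds at \emph{every} edge of $\I$. Assume the latter. At one
edge, average the two assignments for $\Phi(x_0,x_1)=1$ and $\Phi(x_1,x_0)=0$.
This gives a solution with $\gamma=1/2$. In it, each variable has two values and
each constraint has two tuples, not necessarily distinct. In each position, the
entries of the two tuples are the two values of the variable, in some order. The
total number of satisfying tuples is $2\Opt(\I)+1$.

At any edge, apply~(\ref{eq:lp}) with $m=u_W$ and $t=0$, where $W$ is the support
for that edge. By Lemma~\ref{lem:two}, the right-hand side is at most $1$. So
$\mu(u_W)\le1/2$, and at most one of the two values lies in the support.

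Call a constraint of arity at least two \emph{active} if one of its tuples,
$\mathbf a$, satisfies it. Each entry of $\mathbf a$ lies in the support of its
position. Therefore each entry of the other tuple $\mathbf b$ lies outside the
support of its position. Call $(a_i,b_i)$ the \emph{pair} of position $i$. If we
fix all positions except $i$ and $j$ according to $\mathbf a$, we get a binary
predicate with value $1$ at $(a_i,a_j)$ whose row $b_i$ and column $b_j$ are
zero. This is a positive link. Hence $\eps(a_i,b_i)$ does not depend on $i$, and
we call it the \emph{sign} of the constraint.

Suppose that a variable has two occurrences in active constraints. If their pairs
are equal, then so are the signs. Otherwise the pairs are $(\alpha,\beta)$ and
$(\beta,\alpha)$, and we claim that the signs are opposite. Choose another
position in each of the two constraints, with pairs $(a,b)$ and $(a',b')$. Let
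$g$ and $g'$ be the corresponding binary predicates. So
$g(a,\alpha)=g'(\beta,a')=1$, and each of $g(b,\cdot)$, $g(\cdot,\beta)$,
$g'(\alpha,\cdot)$ and $g'(\cdot,b')$ is zero. The path function
\[
\max_y\bigl(g(x,y)+u_\alpha(y)+u_\beta(y)+g'(y,x')\bigr)
\]
attains its maximum $2$ at $(a,a')$, $(a,b')$ and $(b,a')$, and it equals $1$ at
$(b,b')$. It is a negative link between $(a,b)$ and $(a',b')$, which proves the
claim.

We can therefore divide the two values of each variable between two assignments
$s^+$ and $s^-$ of $\I$, so that $s^+$ satisfies all active constraints of sign
$1$ and $s^-$ satisfies all those of sign $-1$. Each active constraint had
exactly one satisfying tuple, and the other constraints of arity at least two had
none. The total contribution of the constraints of arity at most one is
unchanged. So the values of $s^+$ and $s^-$ add up to at least $2\Opt(\I)+1$.
This contradiction completes the induction.
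\end{proof}

\end{document}
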